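# A universal law for the Gram matrix of eigenvectors from the single ring theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectrum of the Gram matrix $G$ of the unit eigenvectors of a large biunitarily invariant matrix $X$. In contrast to the spectral density and the eigenvector correlator, the answer does not depend on the singular values of $X$. The eigenvalues of $G$ are uniformly distributed on the logarithmic scale between $1/N$ and $1$. The trace of $G$ is carried by eigenvalues of order $\log N$, whose law is given by the Lambert function. The Gram matrix of $xN/\log N$ randomly chosen eigenvectors follows the free log-normal law. The proof uses an exact symmetry between invariant subspaces and quotients, valid at every $N$. We also express the limiting law of the angle between two eigenvectors through the radial cumulative distribution function.

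## 1. Introduction

Let $X=U\Sigma V$ be an $N\times N$ matrix, where $U,V$ are Haar unitary, $\Sigma\ge0$ is diagonal, and the three factors are independent. If the spectral distribution of $\Sigma^2$ tends to $\mu$, the eigenvalues of $X$ fill a single ring [2–4]. Their radial cumulative distribution function $F$ solves $S_\mu(F(r)-1)=r^{-2}$, where $S_\mu$ is the S-transform. Belinschi, Nowak, Speicher and Tarnowski [1] derived the formula $F(1-F)/\pi r^2$ for the spectral density weighted by $O_{ii}/N$, where $O_{ii}$ is the squared eigenvalue condition number. They argued that eigenvectors deserve the same standing as eigenvalues in non-hermitian theory.

The geometry of the whole eigenbasis is contained in the Gram matrix
$$G_{ij}=\langle R_i|R_j\rangle$$
of the unit right eigenvectors. It determines the overlaps, $O_{ij}=(G^{-1})_{ij}G_{ji}$, and its eigenvalues are the squared singular values of the matrix that diagonalizes $X$. The integral of the correlator of [1] is a single moment, $N^{-2}\,\mathbb E\operatorname{Tr}G^{-1}$. Here we find the limiting spectral distribution of $G$, which is the counterpart of the single ring theorem for eigenvectors.

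We make the following assumption.

**(H)** For some $C$ one has $\mathbb P(\|X\|\le C)\to1$. The spectral distribution of $\Sigma^2$ converges weakly in probability to a measure $\mu$ which is not a point mass and has no atom at $0$. Finally, $\log|\det X|/(N\log N)\to0$ in probability.

In particular $\Sigma$ may be deterministic, and $\mu$ need not have a density. The eigenvalues $\mathbf z=(z_1,\dots,z_N)$ are labelled in uniformly random order, and the $R_i$ carry independent uniform phases. We write $G_I$ for the principal submatrix indexed by $I$.

**Theorem 1.** *Assume (H), and let $g_1\ge\dots\ge g_N$ be the eigenvalues of $G$. The following limits hold in probability.*

*(a) For every $0<p<1$,*
$$\frac{\log g_{\lceil pN\rceil}}{\log N}\to-p,\qquad\text{and}\qquad \frac{\log\det G}{N\log N}\to-\frac12 .$$

*(b) The probability measure $\frac1N\sum_j g_j\,\delta_{g_j/\log N}$ converges weakly to the measure on $[0,e]$ whose density equals $v/\pi$ at the point*
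$$\lambda=\frac{\sin v}{v}\,e^{v\cot v},\qquad 0<v<\pi .$$

*(c) Fix $x>0$ and let $I$ be a uniformly random set of $\lfloor xN/\log N\rfloor$ indices. The spectral distribution of $G_I$ converges weakly to the free log-normal law [5], whose S-transform is $S(w)=e^{-xw}$.*

None of these limits depends on $\mu$. All three come from one fact, Proposition 10 below: the squared distance from an eigenvector to the span of a random fraction $t$ of the others is about $N^{-t}$. Behind it lies an exact symmetry.

**Theorem 2.** *Let $X$ have a density depending only on its singular values, and condition on $\mathbf z$. Let $I\subset\{1,\dots,N\}$.*

*(a) Project the vectors $R_i$, $i\in I$, onto the orthogonal complement of the remaining eigenvectors, and normalize them. Their Gram matrix has the same conditional law as $G_I$.*

*(b) With $a_{ik}=-\mathbb E[\log(1-|G_{ik}|^2)\mid\mathbf z]$,*
$$\mathbb E[\log O_{ii}\mid\mathbf z]=\sum_{k\ne i}a_{ik},\qquad \mathbb E[\log\det G_I\mid\mathbf z]=-\sum_{i<k,\ i,k\in I}a_{ik}.$$

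The individual angles do depend on $\mu$, through
$$\Lambda(z,w)=\frac{F(|z|)-F(|w|)}{|z|^2-|w|^2}.$$

**Theorem 3.** *Assume (H). Then $N\Lambda(z_1,z_2)\,|z_1-z_2|^2|G_{12}|^2$ converges in law to an exponential variable of mean one, asymptotically independent of $(z_1,z_2)$.*

The study of overlaps began with Chalker and Mehlig [6]. Their distribution is known for the Ginibre ensemble [7,8] and for the spherical and truncated unitary ensembles [9], and it is universal for independent entries [10]. Correlations of several eigenvectors were studied in [11–13]. The closest work is that of Benaych-Georges and Zeitouni [14]. For convex potentials they proved a sub-Gaussian bound on a single rescaled angle and conjectured an exponential law. Theorem 3 proves that law for a randomly chosen pair, without convexity and with an explicit mean.

These works concern a bounded number of eigenvectors at a time. For the whole eigenbasis, bounds on the condition number are known [15]. To our knowledge the spectral distribution of $G$ has not been determined before, even for the Ginibre ensemble.

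Section 2 extracts the consequences of biunitary invariance for the Schur form. Section 3 relates diagonal overlaps to angles and completes the proof of Theorem 2. In Section 4 we compute the angles from the local single ring theorem of Bao, Erdős and Schnelli [16]. Section 5 proves Theorem 1. Examples and conclusions follow in Sections 6 and 7.

## 2. Schur form and biunitary invariance

In Sections 2 and 3 the matrix $X$ has a density $f$ depending only on its singular values. Let $T$ be its upper triangular Schur form, with diagonal $\mathbf z$ and with uniformly random phases of the basis vectors. It has the density (see e.g. [14])
$$\mathrm{const}\cdot\prod_{i<j}|z_i-z_j|^2\,f(T).\tag{1}$$
Multiplying a row by a phase does not change $f$. Hence
$$\mathbf z\ \text{ has a density of the form }\ \prod_{i<j}|z_i-z_j|^2\,h(|z_1|,\dots,|z_N|).\tag{2}$$

For $i\ne k$ define $\tau_{ik}\ge0$ and $\alpha_{ik}$ by
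$$|G_{ik}|^2=\frac{\tau_{ik}^2}{\tau_{ik}^2+|z_i-z_k|^2},\qquad \alpha_{ik}=-\log(1-|G_{ik}|^2)=\log\Big(1+\frac{\tau_{ik}^2}{|z_i-z_k|^2}\Big).$$
Computing the eigenvectors of the leading $3\times3$ block gives
$$\tau_{12}=|T_{12}|,\qquad \tau_{13}=\frac{|T_{12}T_{23}+(z_3-z_2)T_{13}|}{\sqrt{|T_{23}|^2+|z_3-z_2|^2}}.\tag{3}$$

**Proof of Theorem 2(a).** For square blocks $B,B'$ of sizes $k$ and $N-k$ put
$$f_k(B,B')=\int f\begin{pmatrix}B&Y\\0&B'\end{pmatrix}dY .$$
This depends only on the singular values of $B$ and of $B'$, because unitary factors can be absorbed into $Y$. Transpose the matrix under the integral and exchange the two groups of coordinates. Neither operation changes $f$, so $f_k(B,B')=f_{N-k}(B',B)$.

By (1), the leading $k\times k$ block of $T$, together with the complementary diagonal block, therefore has the same law as the trailing $k\times k$ block together with its complementary block. The eigenvectors of the leading block are $R_1,\dots,R_k$. Those of the trailing block are the projections of the last $k$ eigenvectors onto the orthogonal complement of the others. Condition on all the diagonal entries and relabel. ∎

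The symmetry of $f_k$ is an elementary case of a fact about Harish-Chandra's constant term: it does not depend on the choice of parabolic subgroup. Kieburg and Kösters [17] used this harmonic analysis to relate eigenvalues to singular values.

We also need to move two eigenvalues while keeping the singular values of $X$ fixed. Write
$$T=\begin{pmatrix}B&Y\\0&T'\end{pmatrix},\qquad B=\begin{pmatrix}z_1&T_{12}\\0&z_2\end{pmatrix}.$$
Let $\zeta_1,\zeta_2$ have the same arguments as $z_1,z_2$. Let their moduli be the singular values of $B$, ordered in the same way as $|z_1|,|z_2|$. Then
$$z_1=\zeta_1e^{-\sigma},\qquad z_2=\zeta_2e^{\sigma},\qquad |T_{12}|^2=|\zeta_1|^2+|\zeta_2|^2-|z_1|^2-|z_2|^2,\tag{4}$$
with a real $\sigma$ between $0$ and $\frac12\log|\zeta_1/\zeta_2|$. Weyl's inequality and $e^y\ge1+y$ give
$$|\zeta_i-z_i|\le|T_{12}|,\qquad |T_{12}|^2\ge2\sigma(|z_1|^2-|z_2|^2)\ge0.\tag{5}$$
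Fix a measurable decomposition $B=U_1\operatorname{diag}(|\zeta_1|,|\zeta_2|)V_1$ with unitary $U_1,V_1$, and put $\hat Y=U_1^\dagger Y$. Let $\mathcal I$ be the $\sigma$-field generated by $\zeta_1,\zeta_2,\hat Y,T'$.

**Lemma 4.** *Given $\mathcal I$, the variable $\sigma$ has on its interval a density proportional to*
$$\Pi=|z_1-z_2|^2\prod_{j\ge3}|z_1-z_j|^2|z_2-z_j|^2 .$$

*Proof.* For fixed $B$ the substitution $Y\mapsto\hat Y$ preserves Lebesgue measure, and $f(T)$ becomes a function of $|\zeta_1|,|\zeta_2|,\hat Y,T'$. The singular values of $B$ are determined by $P=|z_1z_2|^2$ and $Q=\operatorname{Tr}BB^\dagger$, and
$$d|z_1|^2\,d|z_2|^2\,d|T_{12}|^2=dP\,dQ\,d\log|z_1|^2 .$$
So at fixed $\zeta_1,\zeta_2$ the reference measure for $\sigma$ is uniform, and only the Vandermonde factor in (1) depends on $\sigma$. ∎

## 3. Diagonal overlaps and volumes of eigenvectors

Let $d_i(J)$ be the squared distance from $R_i$ to the span of $\{R_j:j\in J\setminus\{i\}\}$. For $i\in J$ we have $d_i(J)=1/(G_J^{-1})_{ii}$. Taking all indices gives $1/O_{ii}$.

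**Proof of Theorem 2(b).** Let $J=\{j_1,\dots,j_m\}$ and $i\notin J$. Successive projections give
$$-\log d_i(J)=-\sum_{k=1}^m\log(1-c_k),\tag{6}$$
where $c_k$ is the squared cosine between the projections of $R_i$ and $R_{j_k}$ onto the orthogonal complement of $R_{j_1},\dots,R_{j_{k-1}}$. By part (a), $c_k$ has the conditional law of $|G_{ij_k}|^2$. Hence
$$\mathbb E[-\log d_i(J)\mid\mathbf z]=\sum_{j\in J}a_{ij}.\tag{7}$$
Both formulas follow, since $\det G_I$ is the product of the successive squared distances. ∎

About the size of the diagonal overlaps we need only an upper bound.

**Lemma 5.** $\ \mathbb E\log O_{11}\le\log N+\mathbb E\log\big(\|X\|^2\,|\det X|^{-2/N}\big)$.

*Proof.* Stop the Schur reduction after one step. This gives the matrix $\begin{pmatrix}z&a^\dagger\\0&X'\end{pmatrix}$, $z=z_1$, with density proportional to $|\det(z-X')|^2f$; see [8]. Here
$$O_{11}=1+\|a^\dagger(z-X')^{-1}\|^2 .$$
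Given $z$, $a$ and $B=(X'^\dagger X')^{1/2}$, we have $X'=U'B$, where $U'$ has Haar measure on $U(n)$, $n=N-1$, weighted by $|\det(z-U'B)|^2$.

Schur orthogonality for exterior powers gives, as in [18], the unweighted average
$$\Psi(B):=\int|\det(z-U'B)|^2\,dU'=\sum_{k=0}^n|z|^{2(n-k)}\binom nk^{-1}\|\wedge^kB\|^2_{\rm HS},$$
valid for every square matrix $B$. Let $g$ be a standard complex Gaussian vector. Expanding the determinant in the rank one term gives
$$\mathbb E_g\Psi(B+ga^\dagger)=\Psi(B)+\int|\det(z-U'B)|^2\,\|a^\dagger(z-U'B)^{-1}\|^2\,dU' .$$

In a basis with $a$ along the first axis, only the first column of $B$ is perturbed. Therefore
$$\mathbb E_g\|\wedge^k(B+ga^\dagger)\|^2_{\rm HS}\le\|\wedge^kB\|^2_{\rm HS}+(n-k+1)\|a\|^2\,\|\wedge^{k-1}B\|^2_{\rm HS}.$$
Since $(n-k+1)/\binom nk=k/\binom n{k-1}$, we obtain
$$\mathbb E[O_{11}\mid z,a,B]\le1+\frac{n\|a\|^2}{|z|^2}\le\frac{N\|X\|^2}{|z|^2}.$$
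Apply Jensen's inequality and use $\mathbb E\log|z_1|=N^{-1}\mathbb E\log|\det X|$. ∎

## 4. Angles between eigenvectors from the single ring theorem

From now on we assume (H). By conditioning and passing to subsequences, it suffices to treat deterministic $\Sigma$. The discriminant of $U\Sigma V$ is a real analytic function of $(U,V)$ which does not vanish identically. So the spectrum is almost surely simple, and $G$ depends continuously on $\Sigma$.

We may therefore multiply the singular values by independent factors, uniform on $[1,1+\epsilon_N]$, with $\epsilon_N$ so small that the conclusions are unaffected. Then $X$ has a density and $\|X\|\le C$. Theorem 2 and Lemma 5 give
$$\mathbb E\sum_{k\ne1}\alpha_{1k}=\mathbb E\log O_{11}\le(1+o(1))\log N.\tag{8}$$

The goal of this section is a matching lower bound which holds with high probability. The mechanism is a cancellation. For two eigenvalues at a small distance $d$, the mean squared cosine is $1/(N\pi\rho\,d^2)$, where $\rho$ is the spectral density. There are $N\rho$ eigenvalues per unit area, so $\rho$ drops out, and each scale between $N^{-1/2}$ and $1$ contributes equally.

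### 4.1. The eigenvalues

The equation for $F$ has the parametric solution
$$F=\int\frac{y}{a+y}\,\mu(da),\qquad r^2=\Big(\int\frac{\mu(da)}{a+y}\Big)^{-1}-y,\qquad 0<y<\infty .$$
Both functions of $y$ have positive derivatives. Thus $\rho=F'(r)/2\pi r$ is smooth and positive in the open ring, and has total mass one there. On compact subsets it depends continuously on $\mu$, together with its derivatives. The function $\Lambda$ is smooth and positive, with $\Lambda(z,z)=\pi\rho(z)$. Let $\rho_N$ and $F_N$ be the same objects built from the spectral distribution of $\Sigma^2$.

Fix closed centred annuli $\mathcal A\subset\mathcal A'\subset\mathcal A''$ in the open ring, each in the interior of the next. Fix $0<\gamma<1/10$ and put
$$\varepsilon=\gamma/20,\qquad \ell_0=N^{-1/2-\gamma/2},\qquad \ell=N^{-1/2+\varepsilon},\qquad \ell_1=N^{-1/2+\gamma}.$$
Constants may depend on these choices. Let $\varphi\ge0$ be smooth and radial, supported in the unit disc, with integral one. Put $\varphi_\ell=\ell^{-2}\varphi(\cdot/\ell)$ and
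$$\hat\rho(z)=\frac1N\sum_j\varphi_\ell(z-z_j),\qquad H(z)=z\int\frac{\hat\rho(\xi)\,d^2\xi}{z-\xi}.$$
By the mean value property, an eigenvalue with $|z-z_j|\ge\ell$ contributes exactly $z/N(z-z_j)$ to $H(z)$. Every eigenvalue contributes $O(1/N\ell)$.

We use the following form of the main theorem of [16]. *Let $\Sigma$ be deterministic and bounded, with spectral distribution converging to a measure that is not a point mass. For all $\varepsilon',D>0$ and large $N$,*
$$\mathbb P\big(|\hat\rho(z)-\varphi_\ell*\rho_N(z)|>N^{-2\varepsilon+\varepsilon'}\big)\le N^{-D},$$
*uniformly for $z$ in a compact subset of the open ring.*

**Lemma 6.** *There are $M\ge1$, a sequence $\delta_N\to0$ with $\delta_N\ge1/\log N$, and an event $\mathcal R$ determined by the spectrum, such that $\mathbb P(\mathcal R)\to1$ and on $\mathcal R$, for all $z,w\in\mathcal A''$:*

- **(R1)** $\#\{j:|z_j-z|\le r\}\le MNr^2$ *for $r\ge\ell$;*
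- **(R2)** $|\hat\rho(z)-\rho(z)|\le\delta_N$;
- **(R3)** $|H(z)-H(w)-F(|z|)+F(|w|)|\le\delta_N|z-w|$ *if $|z-w|\ge\ell$.*

*Proof.* Condition on $\Sigma$. A union bound over a fine grid gives $|\hat\rho-\rho_N|\le CN^{-\varepsilon}$ throughout any compact subset of the open ring, with probability tending to one. This yields (R1) and (R2). The mass of such a subset can be arbitrarily close to one, so $\hat\rho-\rho_N\to0$ weakly in probability.

By radial symmetry $F_N(|z|)=z\int\rho_N(d\xi)/(z-\xi)$. So the increment of $H-F_N$ between $w$ and $z$ equals
$$(w-z)\int\frac{\xi\,(\hat\rho-\rho_N)(d\xi)}{(z-\xi)(w-\xi)} .$$
Split the integral with a smooth cutoff which equals one near $\mathcal A''$ and is supported in the open ring. The inner part is $O(N^{-\varepsilon}\log N)$. In the outer part the integrands form a bounded equicontinuous family, so this part tends to zero uniformly. Since $F_N'\to F'$ uniformly on $\mathcal A''$, we get (R3). ∎

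A dyadic summation shows that (R1) implies
$$\sum_{j:\,|z_j-z|\ge\ell}\frac1{N|z-z_j|^2}\le C\log N,\qquad z\in\mathcal A''.\tag{9}$$
Adding two points preserves (R1) with constant $3M$. Deleting two points preserves (R3) with $2\delta_N$. Let $\mathcal R^+$ be the event that (R1) holds with constant $3M$.

Call an eigenvalue in $\mathcal A'$ *crowded* if another eigenvalue lies within $2\ell_0$ of it.

**Lemma 7.** $\ \mathbb P(\mathcal R,\ z_1\text{ is crowded})\to0$.

*Proof.* Write $z_1=\xi_1e^{i\theta}$ and $z_2=\xi_2e^{-i\theta}$, with $\xi_1,\xi_2$ on the same ray and $|\theta|\le\pi/2$. Condition on $\xi_1,\xi_2,z_3,\dots,z_N$. By (2), $\theta$ has a density proportional to $\Pi$.

Let $\mathcal E$ be the event that $\xi_1\in\mathcal A'$, $|\xi_1-\xi_2|\le2\ell_0$, and $z_3,\dots,z_N$ satisfy (R1). It is determined by the conditioning. On $\mathcal E$ consider the interval $|\theta|\le\theta_0=N^{-1/2-\varepsilon}$. We have
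$$\Big|\frac{d}{d\theta}\log|(z_1-z_j)(z_2-z_j)|^2\Big|\le\frac{2|z_j|\,|z_1-z_2|}{|z_1-z_j|\,|z_2-z_j|}.$$
By (9), the product of the factors of $\Pi$ with $|z_j-\xi_1|>\ell$ varies on this interval by a factor $\exp O(\theta_0^2N\log N)=1+o(1)$.

The remaining factors form a nonnegative trigonometric polynomial of degree $O(N^{2\varepsilon})$. On our interval it is, up to a factor $1+o(1)$, an algebraic polynomial in $\tan(\theta/2)$ of degree $O(N^{2\varepsilon})$. By Markov's inequality for derivatives, the maximum of a nonnegative polynomial of degree $m$ on an interval is at most $Cm^2$ times its mean. Hence
$$\mathbb P(\mathcal E,\ |\theta|\le C\ell_0)\le CN^{4\varepsilon}\,\frac{\ell_0}{\theta_0}\;\mathbb P(\mathcal E,\ |\theta|\le\theta_0).$$
The last event implies $\mathcal R^+$, $z_1\in\mathcal A'$ and $|z_1-z_2|\le\ell$. By exchangeability its probability is at most $C\ell^2$.

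If $\mathcal R$ holds, $z_1\in\mathcal A'$ and $|z_1-z_2|\le2\ell_0$, then $\mathcal E$ holds and $|\theta|\le C\ell_0$. Summing over the possible neighbours of $z_1$ bounds the probability in the lemma by $CN^{7\varepsilon-\gamma/2}\to0$. ∎

### 4.2. One angle

Let $\mathcal G\in\mathcal I$ be the event that the points $z_3,\dots,z_N$ satisfy (R1), satisfy (R3) with $2\delta_N$, and lie at distance at least $\ell_0$ from $\zeta_1$ and $\zeta_2$. Put
$$\hat u=N\Lambda(\zeta_1,\zeta_2)\,|T_{12}|^2 .$$

**Lemma 8.** *Suppose that $\mathcal G$ holds, that $\zeta_1,\zeta_2\in\mathcal A'$, and that $d=|\zeta_1-\zeta_2|$ satisfies $d\ge\ell_1$ and $\big||\zeta_1|-|\zeta_2|\big|\ge\gamma d$. Then the density of $\hat u$ given $\mathcal I$ has logarithmic derivative $-1+o(1)$ on $[0,\log^3N]$, uniformly.*

*Proof.* By (4), $\hat u$ is monotone in $\sigma$, with
$$\frac{d\hat u}{d\sigma}=2N\Lambda(\zeta_1,\zeta_2)\,(|z_1|^2-|z_2|^2).$$
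This has order $Nd$ as long as $|\sigma|=o(d)$. So the stated range corresponds to $|\sigma|\le C\log^3N/(Nd)=o(\ell_0)$, and there $z_1,z_2$ stay at distance at least $\ell_0/2$ from the other eigenvalues. Next,
$$\frac{d\log\Pi}{d\sigma}=-2\operatorname{Re}\sum_{j\ge3}\Big(\frac{z_1}{z_1-z_j}-\frac{z_2}{z_2-z_j}\Big)+O(1/d).$$
Replacing the sum by $N(H(z_1)-H(z_2))$ affects only $O(N^{2\varepsilon})$ terms. The error is $O(N^{2\varepsilon}/\ell_0)=o(Nd)$. By (R3),
$$\frac{d\log\Pi}{d\sigma}=-2N\big(F(|z_1|)-F(|z_2|)\big)+o(Nd)=-(1+o(1))\frac{d\hat u}{d\sigma}.$$
The Jacobian of the change from $\sigma$ to $\hat u$ adds $O(1/Nd^2)=o(1)$ to the logarithmic derivative. Lemma 4 completes the proof. ∎

**Proof of Theorem 3.** By (8), $\mathbb E\alpha_{12}\le2\log N/N$ for large $N$. Hence $N|T_{12}|^2\le\log^2N$ with probability tending to one.

Take $\mathcal A$ large and $\gamma$ small. With probability arbitrarily close to one, $\mathcal R$ holds, the eigenvalues $z_1,z_2$ lie in $\mathcal A$ and are not crowded, and $\big||z_1|-|z_2|\big|\ge2\gamma|z_1-z_2|\ge\gamma^2$. Then (5) gives $\zeta_i-z_i=o(\ell_0)$. So the hypotheses of Lemma 8 hold and $\hat u\le\log^3N$.

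Those hypotheses are $\mathcal I$-measurable. Under them, given $\mathcal I$ and $\hat u\le\log^3N$, the law of $\hat u$ tends to the exponential law. The variable in the theorem equals $(1+o(1))\hat u$, and $z_i=\zeta_i+o(1)$. ∎

### 4.3. The sum over all angles

**Proposition 9.** *Let $A=\sum_{k\ne1}\min(|G_{1k}|^2,\,1/\log N)$. Then $A/\log N\to1$ in $L^1$.*

*Proof.* Since $|G_{1k}|^2\le\alpha_{1k}$, (8) gives $\mathbb EA\le(1+o(1))\log N$. So it suffices to prove the lower bound in probability.

*Step 1: weights.* Choose a smooth function $0\le\chi(z,w)\le1$ with $|\nabla\chi|\le C/|z-w|$ and the following two properties. It vanishes unless $z$ lies in a fixed compact subset of the interior of $\mathcal A'$ and
$$\ell_1\le|z-w|\le N^{-\gamma},\qquad \big||z|-|w|\big|\ge\gamma|z-w| .$$
It equals one when $z\in\mathcal A$ and these three inequalities hold with a margin of a factor two. Put
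$$\omega(z,w)=\frac{\chi(z,w)}{N\Lambda(z,w)|z-w|^2},\qquad \omega_k=\omega(z_1,z_k),\qquad u_k=N\Lambda(z_1,z_k)\,\tau_{1k}^2 .$$
The function $\omega$ varies on scales much larger than $\ell$. By (R1) and (R2), on $\mathcal R$ and for $z_1\in\mathcal A$,
$$\sum_k\omega_k=\frac{1+o(1)}{\pi}\int\frac{\chi(z_1,w)}{|z_1-w|^2}\,d^2w\ge(1-7\gamma)\log N.\tag{10}$$

Fix $K\ge2$ and a Lipschitz function $0\le\vartheta\le1$ which equals one on $[0,K-1]$ and vanishes on $[K,\infty)$. Put $\psi(u)=(u-c_K)\vartheta(u)$, where $c_K$ is chosen so that $\int_0^\infty\psi(u)e^{-u}du=0$. Then $c_K\le1$, $c_K\to1$ as $K\to\infty$, and $\min(u,K)\ge c_K+\psi(u)$. Since $\omega_k=O(N^{-2\gamma})$,
$$(1+o(1))A\ge\sum_k\omega_k\min(u_k,K)\ge c_K\sum_k\omega_k+\sum_k\omega_k\psi(u_k).$$
We will show that
$$\mathbb E\Big[\mathbf 1_{\mathcal R}\Big(\sum_k\omega_k\psi(u_k)\Big)^2\Big]=o(\log^2N).\tag{11}$$
The proposition then follows from (10), on letting $K\to\infty$, $\gamma\to0$ and $\mathcal A$ exhaust the ring.

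*Step 2: negligible configurations.* Put $w_{ik}=1/(N|z_i-z_k|^2)$ if $z_i,z_k\in\mathcal A'$ and $|z_i-z_k|\ge\ell_1/2$, and $w_{ik}=0$ otherwise. Then $\omega_k\le Cw_{1k}$. On $\mathcal R^+$, (9) gives $\sum_kw_{ik}\le C\log N$ for every $i$. So the diagonal terms of (11) sum to $O(N^{-2\gamma}\log N)$, and
$$N^2\,\mathbb E\big[\mathbf 1_{\mathcal R^+}w_{12}w_{13}\big]\le C\log^2N.\tag{12}$$
Each of the following four events contributes only $o(\log^2N)$ to (12).

1. *$\mathcal R$ fails.* This follows from $\mathbb P(\mathcal R)\to1$.
2. *$\mathcal R$ holds and $z_1$ or $z_2$ is crowded.* This follows from Lemma 7 and the symmetry of $w_{ik}$.
3. *$|z_2-z_3|\le N^{-1/2+\gamma/2}$.* For given $z_2$ there are $O(N^\gamma)$ such eigenvalues, each of weight $O(N^{-2\gamma})$.
4. *$|z_2-z_3|>N^{-1/2+\gamma/2}$ and $|T_{23}|>N^{-1/2+\gamma/4}$.*

For the fourth event, Theorem 2(a) shows that $|T_{23}|$ has the law of $\tau_{23}$ given $\mathbf z$. If $\tau_{23}$ and $|z_2-z_3|$ satisfy the two inequalities, then
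$$\frac1{N|z_2-z_3|^2}\le2N^{-\gamma/2}\alpha_{23}.$$
The triangle inequality gives $w_{12}w_{13}\le4(w_{12}+w_{13})/(N|z_2-z_3|^2)$. Averaging over the eigenvalue labelled $1$ and using (8), we bound the contribution by $CN^{-\gamma/2}\log^2N$.

*Step 3: decoupling.* It remains to prove $N^2\,\mathbb E\,\Xi=o(\log^2N)$ for
$$\Xi=\mathbf 1_{\mathcal R}\,\omega_2\,\omega_3\,\psi(u_2)\,\psi(u_3).$$
Let $\hat Y_{11}$ be the first entry of $\hat Y$. It is the component of $(T_{13},T_{23})$ along the left singular vector of $B$ belonging to $|\zeta_1|$. We compare $\Xi$ with
$$\hat\Xi=\mathbf 1_{\mathcal G}\;\omega(\zeta_1,\zeta_2)\,\omega(\zeta_1,z_3)\,\psi\big(N\Lambda(\zeta_1,z_3)|\hat Y_{11}|^2\big)\cdot\psi(\hat u).$$

If either variable is nonzero, then $|T_{12}|\le CN^{-1/2}$. By (5), the moduli of $z_1$ and $z_2$ then differ by at least $c\ell_1$, and $|\zeta_i-z_i|\le CN^{-1/2-\gamma}=o(\ell_0)$. Thus both variables are bounded by $C\mathbf 1_{\mathcal R^+}w_{12}w_{13}$.

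Suppose in addition that none of the four events occurs. Then $\mathcal R$ and $\mathcal G$ both hold. Replacing $z_1,z_2$ by $\zeta_1,\zeta_2$ changes $\omega_k$ by $o(w_{1k})$ for $k=2,3$, and changes $\psi(u_2)$ by $o(1)$. The off-diagonal entry of $BB^\dagger$ is $O(N^{-1/2})$, and its diagonal entries differ by at least $c\ell_1$. So the singular vector above is, up to a phase, $(1,0)+O(N^{-\gamma})$. Together with (3) this gives
$$|\hat Y_{11}|=(1+o(1))|T_{13}|+o(N^{-1/2}),\qquad \tau_{13}=(1+o(1))|T_{13}|+o(N^{-1/2}).$$
Since $\psi$ is Lipschitz with compact support, $|\Xi-\hat\Xi|=o(w_{12}w_{13})$. By Step 2, $N^2\,\mathbb E|\Xi-\hat\Xi|=o(\log^2N)$.

Every factor of $\hat\Xi$ except $\psi(\hat u)$ is $\mathcal I$-measurable. Where their product is nonzero, Lemma 8 applies and gives
$$\big|\mathbb E[\psi(\hat u)\mid\mathcal I]\big|\le o(1)\,\mathbb P(\hat u\le K\mid\mathcal I).$$
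Hence $|\mathbb E\,\hat\Xi|\le o(1)\,\mathbb E[\mathbf 1_{\mathcal R^+}w_{12}w_{13}]$, and (12) proves (11). ∎

## 5. The spectrum of the Gram matrix

Theorem 2 now carries Proposition 9 over from pairs of eigenvectors to large families.

**Proposition 10.** *Let $D_m=-\log d_1(\{2,\dots,m\})$ and $t=(m-1)/(N-1)$. Uniformly in $1\le m\le N$,*
$$\mathbb E\,|D_m-t\log N|\le o(1)\,t\log N+C\sqrt t .$$

*Proof.* Put $\eta=1/\log N$. For $2\le k\le l$, let $c_{kl}$ be the squared cosine between the projections of $R_1$ and $R_l$ onto the orthogonal complement of $R_2,\dots,R_{k-1}$. Put $\beta_k=\min(c_{kk},\eta)$. By (6), (7) and (8),
$$D_m\ge\sum_{k=2}^m\beta_k,\qquad \mathbb ED_m=t\,\mathbb E\log O_{11}\le(1+o(1))\,t\log N.\tag{13}$$

Let $\mathcal F_k$ be generated by $X$ and by the choice of the eigenvalues labelled $1,\dots,k$. Then
$$\bar\beta_k:=\mathbb E[\beta_k\mid\mathcal F_{k-1}]=\frac1{N-k+1}\sum_{l\ge k}\min(c_{kl},\eta).$$
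By Theorem 2(a), this has the same law as the average of $\min(|G_{1l}|^2,\eta)$ over $l\ge k$. Given $\mathcal F_1$, that average is the mean of a sample of size $N-k+1$, drawn without replacement from $N-1$ numbers in $[0,\eta]$ with sum $A$. Its conditional variance is at most $\eta A/((N-1)(N-k+1))$. By Proposition 9,
$$\mathbb E\Big|\bar\beta_k-\frac{\log N}{N-1}\Big|\le\frac{o(\log N)}N+\frac{C}{\sqrt{N(N-k+1)}} .$$
The sum of the right side over $2\le k\le m$ is at most $o(1)\,t\log N+Ct$.

The martingale $\sum_{k=2}^m(\beta_k-\bar\beta_k)$ has variance at most $\sum_k\eta\,\mathbb E\beta_k\le Ct$. This proves the stated bound with $\sum_k\beta_k$ in place of $D_m$. By (13), the nonnegative difference $D_m-\sum_k\beta_k$ has mean at most $o(1)\,t\log N+C\sqrt t$. ∎

**Proof of Theorem 1(a).** We have $\log\det G=\sum_m\log d_m(\{1,\dots,m-1\})$, and the $m$-th term has the law of $-D_m$. Proposition 10 gives the limit of the determinant.

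For the first limit put
$$\mathcal N(s)=\operatorname{Tr}\frac{sG}{1+sG}.$$
For every set $J$,
$$\sum_{i\in J}\frac{s\,d_i(J)}{1+s\,d_i(J)}\ \le\ \mathcal N(s)\ \le\ |J|+\sum_{i\notin J}\frac{s\,d_i(J)}{1+s\,d_i(J)}.\tag{14}$$
To obtain the lower bound, replace $G$ by $G_J$ using interlacing, and apply Jensen's inequality to the diagonal entries of $(1+(sG_J)^{-1})^{-1}$. To obtain the upper bound, project all the vectors onto the orthogonal complement of $\{R_j\}_{j\in J}$. This changes $G$ by a matrix of rank at most $|J|$. The new diagonal entries are $d_i(J)$ for $i\notin J$ and zero otherwise, and $y\mapsto sy/(1+sy)$ is concave.

Let $J$ contain each index independently with a fixed probability $t$. By Proposition 10, $d_i(J)=N^{-t+o(1)}$ for all but $o(N)$ indices, in probability. Take $s=N^p$, and use the lower bound in (14) with $t<p$ and the upper bound with $t>p$. We get $\mathcal N(N^p)/N\to p$ for every $0<p<1$. Hence $\#\{j:g_j\ge N^{-p}\}/N\to p$ for every such $p$, which is the claim. ∎

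**Proof of Theorem 1(b) and (c).** We treat both parts together by a leave-one-out computation, of the kind used for random projections in [19]. In case (b), take all $n=N$ eigenvectors and put $L=\log N$. In case (c), take the $n=|I|$ selected eigenvectors and put $L=x$. Now $\mathcal N(s)$ refers to the Gram matrix of this family.

Fix $y_0>0$, with $y_0<x$ in case (c). For $0<y\le y_0$ put
$$t=\frac yL,\qquad s(y)=\frac{t}{1-t}\,e^y .$$
Let $J$ contain each member of the family independently with probability $t$, and write $d_i=d_i(J)$. By Proposition 10,
$$\mathbb E\,|\log d_i+y|\to0\quad\text{uniformly in }0<y\le y_0.\tag{15}$$
We claim that
$$\frac Ln\,\mathcal N(s(y))\to y\quad\text{in probability}.\tag{16}$$

Fix $\epsilon>0$. Let $\Gamma_J=\sum_{j\in J}R_jR_j^\dagger$, and let $\Gamma$ be the same sum over the whole family. Define
$$E=(1+s\Gamma)^{-1},\qquad Q=\epsilon(\epsilon+\Gamma_J)^{-1},\qquad Q_i=\epsilon(\epsilon+\Gamma_{J\setminus\{i\}})^{-1},\qquad q_i=\epsilon+R_i^\dagger Q_iR_i .$$
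Then $q_i\ge\max(\epsilon,d_i)$ and $\mathcal N(s)=\operatorname{Tr}(1-E)$. For $i\in J$ we have $QR_i=\epsilon Q_iR_i/q_i$. Therefore
$$1-Q=\sum_{i\in J}\frac{Q_iR_iR_i^\dagger}{q_i},\qquad \operatorname{Tr}(1-Q)=\sum_{i\in J}\Big(1-\frac{\epsilon}{q_i}\Big).$$

Take the trace of the identity $E-Q=(1-Q)E-sQ\Gamma E$ and average over $J$. The quantities $Q_i,q_i$ do not depend on whether $i\in J$. With $b_i=R_i^\dagger EQ_iR_i$ we obtain
$$\mathbb E_J\operatorname{Tr}(1-Q)-\mathcal N(s)=\sum_i\mathbb E_J\,b_i\Big(\frac t{q_i}-s(1-t)-\frac{st\epsilon}{q_i}\Big).$$
Since $|b_i|\le1$, $s(1-t)=te^y$ and $s$ is bounded, it follows that
$$\mathbb E\Big|\frac Ln\mathcal N(s)-y\Big|\le C\,\mathbb E\Big(\Big|\frac1{q_i}-e^y\Big|+\frac\epsilon{q_i}\Big),$$
where $C$ does not depend on $\epsilon$.

Put $\delta(y)=\mathbb E\log(q_i/d_i)\ge0$. From $1/q_i\le\min(1/\epsilon,1/d_i)$ and (15) we get
$$\mathbb E\,(1/q_i-e^y)_+\to0,\qquad \mathbb E\,\epsilon/q_i\le\epsilon e^y+o(1).$$
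Also $(e^y-1/q_i)_+\le e^y(\log q_i+y)_+$, and the mean of this is at most $e^y\delta(y)+o(1)$. Thus
$$\mathbb E\Big|\frac Ln\mathcal N(s(y))-y\Big|\le C\big(\delta(y)+\epsilon\big)+o(1).\tag{17}$$

Adding $i$ to the set $J\setminus\{i\}$ multiplies $\det(\epsilon+G_J)$ by $q_i$ and $\det G_J$ by $d_i$. Hence
$$\frac d{dt}\,\mathbb E\log\det(1+\epsilon G_J^{-1})=n\,\delta(y).$$
Hadamard's inequality bounds this determinant by $\prod_{i\in J}(1+\epsilon/d_i)$. Integrating in $t$ and using (15) at $y_0$,
$$\int_0^{y_0}\delta(y)\,dy\le y_0\,\epsilon\,e^{y_0}+o(1).$$
Integrate (17) over $y$, and let first $N\to\infty$ and then $\epsilon\to0$. The integral of the left side tends to zero. Since $\mathcal N(s(y))$ is increasing in $y$, (16) follows for every $y<y_0$.

In case (c), the spectral distributions have mean one and so are tight. By (16), any limit $\nu$ satisfies
$$\int\frac{s\lambda}{1+s\lambda}\,\nu(d\lambda)=t\quad\text{at}\quad s=\frac t{1-t}\,e^{xt},\qquad 0<t<1 .$$
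This says that $S_\nu(-t)=e^{xt}$, and it determines $\nu$.

In case (b), $s(y)\log N\to ye^y$. Let $W$ be the Lambert function, the inverse of $y\mapsto ye^y$. By (16) and monotonicity, for every $\xi>0$,
$$\frac1N\sum_j\frac{g_j}{1+\xi g_j/\log N}\ \to\ \frac{W(\xi)}{\xi}.$$
The right side tends to one as $\xi\to0$. So the measures in (b) converge to a probability measure with this Stieltjes transform.

The principal branch of $W$ is analytic off $(-\infty,-1/e]$. At $\xi=-1/\lambda+i0$, with $\lambda=\frac{\sin v}{v}e^{v\cot v}$, it takes the value $-v\cot v+iv$ [20]. Stieltjes inversion gives the density $v/\pi$ on $[0,e]$. There is no atom at $0$, because $W(\xi)/\xi\to0$ as $\xi\to\infty$. ∎

## 6. Examples

The last condition in (H) follows from the other two whenever the least singular value is at least $N^{-C}$ with probability tending to one. Theorem 1 has the same conclusion in all the cases below, while the mean $1/\Lambda$ in Theorem 3 changes. We write $r_i=|z_i|$.

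1. **Polynomial potentials.** The ensembles $\exp(-N\operatorname{Tr}V(XX^\dagger))$, with $V$ a polynomial with positive leading coefficient, satisfy (H); see [4]. No convexity is needed, and the singular values may occupy several intervals.

2. **Products of $n$ Ginibre matrices.** Here $F=r^{2/n}$, so
$$\frac1\Lambda=\frac{r_1^2-r_2^2}{r_1^{2/n}-r_2^{2/n}} .$$
For $n=1$ this equals one. In that case $a_{ik}$ is the mean of $\log(1+\mathsf e/(N|z_i-z_k|^2))$, with $\mathsf e$ a standard exponential variable. The first formula of Theorem 2(b) is then the mean of the logarithm of the product formula of [7].

3. **Truncated unitary matrices.** For an $N\times N$ corner of a Haar unitary matrix of size about $(1+\kappa)N$, one has $F=\kappa r^2/(1-r^2)$. Hence $1/\Lambda=(1-r_1^2)(1-r_2^2)/\kappa$.

4. **Sums of $k\ge2$ Haar unitaries.** Averaging over the phase of one summand gives $\mathbb E\log|\det X|\ge0$, while $\log|\det X|\le N\log k$. So (H) holds. Here $F=(k-1)r^2/(k^2-r^2)$ and
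$$\frac1\Lambda=\frac{(k^2-r_1^2)(k^2-r_2^2)}{k^2(k-1)} .$$

5. **Almost unitary matrices.** Let half of the singular values equal $1$ and the others $1+\delta$. For $\delta=0$ the matrix is normal and $G=\mathbf 1$. For any fixed $\delta>0$, however small, Theorem 1 applies, and the eigenvectors span a parallelepiped of volume $N^{-N/4+o(N)}$.

## 7. Conclusions

For biunitarily invariant matrices the spectrum of the eigenvector Gram matrix obeys a universal law. The radial distribution $F$ fixes the size of each angle, but it cancels from the sum over all angles. The symmetry between invariant subspaces and quotients then extends this sum rule to families of any size. In practical terms, the matrix of unit eigenvectors has about $pN$ singular values above $N^{-p/2}$, for every $0<p<1$.

Several questions are not settled here. Theorem 1(b) implies $g_1\ge(e-o(1))\log N$, but we have not proved a matching upper bound. We have also not described the bottom of the spectrum of $G$ on a finer scale, where $F$ should reappear through $\operatorname{Tr}G^{-1}$. Theorem 3 concerns a random pair of eigenvalues, whereas the conjecture of [14] is stated for the eigenvalues nearest to two prescribed points. Finally, we expect Theorem 1 to hold for matrices with independent entries, for which the exact symmetry of Theorem 2 is not available.
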